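\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem,fullpage,hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{theoremalph}{Theorem}
\renewcommand{\thetheoremalph}{\Alph{theoremalph}}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\Core}{\mathbb{C}}
\newcommand{\UU}{\mathbb{U}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\GG}{\mathcal{G}}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\RR}{\mathcal{R}}
\newcommand{\TT}{\mathcal{T}}
\newcommand{\Tpw}{\mathcal{T}_{pw}}
\newcommand{\set}[2]{\{#1:#2\}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\End}{End}
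\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Img}{Im}
\DeclareMathOperator{\tp}{tp}
\DeclareMathOperator{\acl}{acl}

\title[Infinite fibres and unique Polish topologies]{Infinite fibres
decide the uniqueness of Polish topologies on endomorphism monoids of
generic structures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
  The endomorphisms of a countable structure form a Polish semigroup
  under pointwise convergence. For a short list of structures, this is
  known to be the only Polish semigroup topology. We give a necessary
  and sufficient condition for uniqueness: the endomorphisms fixing
  any given finite set must have infinite fibres on every infinite
  orbit. The equivalence holds for the primitive homogeneous
  structures in two large classes, which cover free amalgamation,
  generic linear and partial orders, their superpositions and their
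  reducts. It also holds for all homogeneous graphs, and this proves a
  conjecture of Pinsker and Schindler.
\end{abstract}
\maketitle

\section{Introduction}

\subsection{The results}

Let $\A$ be a countably infinite relational structure. Composition on
its endomorphism monoid $\End(\A)$ is continuous with respect to the
\emph{pointwise topology} $\Tpw$, and this topology is Polish. If no
other Polish topology makes composition continuous, then $\End(\A)$ is
said to have the \emph{Unique Polish Property} (UPP). Pinsker and
Schindler~\cite{PS} proved UPP for $\End(\Q,\leq)$, whereas it fails
for $\End(\Q,<)$ by~\cite{EJMPP}. These two structures have the same
automorphisms, so the reason for the difference must lie in the
non-invertible maps.

\begin{question}\label{q:main}
  Which homogeneous structures have an endomorphism monoid with UPP?
\end{question}

Our answer is phrased in terms of the following property.

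\begin{definition}\label{def:fibres}
  The structure $\A$ has \emph{infinite fibres} if the following holds
  for every finite tuple $c$ in $A$ and every infinite orbit
  $P\subseteq A$ of the stabiliser of $c$ in $\Aut(\A)$: some
  endomorphism fixing $c$ sends infinitely many elements of $P$ to one
  and the same element of $P$.
\end{definition}

We call $\A$ \emph{Ramsey-expandable} if it is a first-order reduct of
a homogeneous Ramsey structure in a finite relational language.

\begin{theoremalph}\label{thm:A}
  Let $\A$ be a countably infinite homogeneous structure of one of the
  following kinds.
  \begin{enumerate}[label=(\alph*)]
  \item\label{kind:a} $\A$ is a first-order reduct of a free
    superposition of finitely many structures, each of which is
    $(\Q,<)$, the random partial order, or a homogeneous structure
    with free amalgamation in a finite relational language.
  \item\label{kind:b} $\A$ is Ramsey-expandable, its relations are at
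    most binary, it has no algebraicity, and it weakly eliminates
    imaginaries.
  \end{enumerate}
  Then $\Tpw$ is maximal among the Polish semigroup topologies on
  $\End(\A)$ if and only if $\A$ has infinite fibres. If $\Aut(\A)$ is
  primitive, then $\End(\A)$ has UPP if and only if $\A$ has infinite
  fibres.
\end{theoremalph}

In case~\ref{kind:a}, the two ``if'' statements do not require $\A$ to
be homogeneous. The condition is usually immediate to check, as two
examples show.

An increasing map on $\Q$ can be constant on an interval while fixing
finitely many points outside it. Hence \emph{every} closed monoid
between $\End(\Q,\leq)$ and $\Q^{\Q}$ has UPP. The smallest of these
is the monoid of~\cite{PS}.

Next, fix a set of finite tournaments with at least three vertices,
and consider the generic loopless digraph which embeds none of
them. If double edges are permitted, then any partial homomorphism
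with finite image extends to a further vertex, by sending that vertex
to one joined both ways to all previous values. Every infinite orbit
of a stabiliser contains an infinite independent set, so there are
infinite fibres and UPP holds. If double edges are forbidden, then all
endomorphisms are injective and UPP fails. By~\cite{Henson}, each side
of Theorem~\ref{thm:A} thus contains continuum many digraphs.

For graphs, the same condition works without further assumptions.

\begin{theoremalph}\label{thm:B}
  For a countably infinite homogeneous graph $\A$, the following are
  equivalent.
  \begin{enumerate}[label=(\roman*)]
  \item $\End(\A)$ has UPP.
  \item $\A$ has infinite fibres.
  \item $\A$ is the random graph, a disjoint union of finite cliques,
    or a complete multipartite graph with infinite parts.
  \end{enumerate}
\end{theoremalph}

This answers a question from~\cite{EJMPP}. The case of infinitely many
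infinite parts was conjectured in~\cite[Section~1.5]{PS}.

\subsection{Context}

UPP was established for the full transformation monoid
in~\cite{EJMMMP}, where it is also shown to fail for the monoid of
injections. The paper~\cite{EJMPP} proves UPP for the random graph,
digraph and partial order, for the disjoint unions $\omega K_n$ of
finite cliques, and for equivalence relations with infinite
classes. Its general result is a sufficient condition for the
maximality of $\Tpw$, which requires homomorphism-homogeneity and an
amalgamation property for homomorphisms. The case of $(\Q,\leq)$ is
outside its scope and was settled in~\cite{PS}. Bardyla and
Elliott~\cite{BE} treat discrete linear orders, which are not
$\omega$-categorical. The subject is surveyed in~\cite{MP}. We know of
no earlier necessary and sufficient condition for a class of the above
kind.

\subsection{Known techniques}

Maximality of $\Tpw$ has so far been derived from factorisations of
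all endomorphisms near a given one through fixed auxiliary maps. This
is the content of Property~\textbf{X}~\cite{EJMMMP} and of
property~$\mathbb{XX}$~\cite{BE}. Both force Borel homomorphisms to be
continuous, and this fails for $\End(\Q,\leq)$ as well as for the new
monoid in Theorem~\ref{thm:B} (see Remark~\ref{rem:baire}). Pinsker
and Schindler obtain factorisations for a finer auxiliary topology,
which they then remove in several stages. One of these stages uses
Baire's theorem to make the surjections dense. That argument is the
starting point of ours.

\subsection{The proof}

We first reduce the problem to a density statement about elementary
embeddings.

\begin{theoremalph}\label{thm:C}
  Let $\A$ be Ramsey-expandable, and let $\TT\supseteq\Tpw$ be a
  Polish semigroup topology on $\End(\A)$. Then $\TT=\Tpw$ if and only
  if every elementary self-embedding of $\A$ is a $\TT$-limit of
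  automorphisms.
\end{theoremalph}

The Ramsey-theoretic part of its proof adapts the notion of
\emph{cognate} operations and the accompanying use of canonical
functions, which Karl and Pinsker~\cite{KP} introduced for projective
clone homomorphisms.

By Baire's theorem, it remains to perturb an embedding $e$ so that its
image acquires a given point $d$. The available perturbations replace
a product $hk$ by $hgk$, where $g$ is an automorphism close to the
identity. In general, $e$ has no useful factorisation inside $\A$. We
therefore single out a $G_\delta$ set of \emph{recurrent} maps, for
which factorisations through elementary extensions may be used
instead. A recurrent embedding is first moved until its image comes as
close to $d$ as possible. Then an endomorphism with an infinite fibre
carries one of its values to~$d$.

Section~\ref{sec:prelim} collects background.
Section~\ref{sec:strategy} constructs the additional topologies,
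states the main technical results and deduces Theorem~\ref{thm:A} from
them. These results are proved in
Sections~\ref{sec:density}--\ref{sec:loose}, and Theorem~\ref{thm:B}
is proved in Section~\ref{sec:graphs}.

\subsection{Related notions and limits of the results}

UPP implies \emph{automatic homeomorphicity}, which means that every
isomorphism onto a closed transformation monoid on a countable set is
a homeomorphism. In contrast to~\cite{PS}, we need no automatic
continuity theorem for $\Aut(\A)$.

We do not answer Question~\ref{q:main} for all homogeneous structures,
and a complete answer will have to involve imaginaries. For instance,
let $E$ be an equivalence relation with infinitely many infinite
classes. Then $(A,E,\neg E)$ has infinite fibres. However, its
endomorphisms act injectively on $A/E$. Declaring the sets
$\set{f}{\Img(f)\cap D=\emptyset}$ open for $D\in A/E$ therefore gives
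a second Polish semigroup topology, as for the injections
in~\cite{EJMMMP}. So the last hypothesis in~\ref{kind:b} cannot be
omitted.

\section{Preliminaries and known results}
\label{sec:prelim}

\subsection{Structures and maps}

Languages are countable and relational, and maps are composed from
right to left. From now on, $\A$ is countably infinite and
$\omega$-categorical. We put $\MM:=\End(\A)$ and $\GG:=\Aut(\A)$. The
pointwise closure $\EE$ of $\GG$ consists of the elementary
self-embeddings. A subscript $c$ indicates the maps fixing the tuple
$c$. The structure has \emph{no algebraicity} if $\acl(C)=C$ for all
finite $C$. In that case, weak elimination of imaginaries implies that
a relation definable over each of two finite sets is definable over
their intersection, and this is the only way we use it.

We fix an $\aleph_1$-saturated and strongly $\aleph_1$-homogeneous
elementary extension $\UU$ of $\A$. A \emph{model} is a
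\emph{countable} model of the theory of $\A$. We write $u\equiv_C v$
if $u$ and $v$ have the same type over $C$, and we regard embeddings
of $\A$ also as infinite tuples. If finite tuples in two models have
the same type, then some isomorphism of the models maps one to the
other. The following facts are standard, see~\cite{Hodges,TZ}.

\begin{lemma}\label{lem:facts}\leavevmode
  \begin{enumerate}[label=(\roman*)]
  \item\label{f:extend} A partial map from a model $N$ to $\UU$ which
    preserves existential positive formulas extends to a homomorphism
    $N\to\UU$.
  \item\label{f:remove} If $\A$ has no algebraicity, then
    $N\setminus\{d\}\prec N$ for every model $N$ and every $d\in N$.
  \item\label{f:neumann} For every finite tuple $c$, there are two
    elements of $\EE_c$ whose images meet in $\acl(c)$.
  \item\label{f:coheir} Let $k\colon\A\to N$ and $e\colon\A\to\UU$ be
    elementary, where $N$ is a model, and let $d\in\UU$. There is an
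    elementary $h\colon N\to\UU$ such that $hk=e$ and $\tp(d/h(N))$ is
    finitely satisfiable in $e(A)$.
  \end{enumerate}
\end{lemma}

\subsection{Topologies}

Let $\TT$ be a semigroup topology on $\MM$. For models $N,N'$, we
transport $\TT$ to the set $\Hom(N,N')$ of homomorphisms by means of
isomorphisms of $N$ and $N'$ with $\A$. Translations by automorphisms
are homeomorphisms, so the choice of isomorphisms is irrelevant, and
composition remains continuous.

\begin{lemma}\label{lem:units}
  Let $\TT\supseteq\Tpw$ be a Polish semigroup topology on $\MM$. Let
  $k\colon N\to N'$ and $h\colon N'\to N''$ be homomorphisms of
  models, and let $O$ be a $\TT$-neighbourhood of $hk$. Then there is
  a finite tuple $c$ in $N'$ with $hgk\in O$ for all $g\in\Aut(N')_c$.
\end{lemma}
\begin{proof}
  The set $\GG$ is $G_\delta$ for $\Tpw$, hence for $\TT$. A group
  with a Polish topology and continuous multiplication is a
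  topological group~\cite{Montgomery}, and comparable Polish group
  topologies coincide. Thus $\TT$ and $\Tpw$ agree on $\GG$, and the
  claim is the continuity of $g\mapsto hgk$.
\end{proof}

\subsection{Coarsest topology}

By~\cite{Cores}, $\A$ is homomorphically equivalent to a finite or
$\omega$-categorical structure $\Core$ all of whose endomorphisms are
elementary, its \emph{model-complete core}. The next lemma is a slight
variant of the main positive result of~\cite{PSZariski}, and it rests
on~\cite[Lemma~5.3]{EJMMMP}.

\begin{lemma}\label{lem:coarsest}
  Suppose that $\GG$ is transitive and that $\A$ has no
  algebraicity. Suppose also that $\Core$ is finite, or that its
  singletons are algebraically closed; one of the two holds whenever
  $\GG$ is primitive. Then every Hausdorff semigroup topology on $\MM$
  contains $\Tpw$.
\end{lemma}
\begin{proof}
  For $b\in A$, the type of $b$ over $A\setminus\{b\}$ has a second
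  realisation in $\UU$. Hence there are $h_1,h_2\in\EE$ which differ
  exactly at $b$, and $\set{f}{b\in\Img(f)}=\set{f}{h_1f\neq h_2f}$ is
  open.

  Fix $a\in A$, homomorphisms $r\colon\A\to\Core$ and
  $s\colon\Core\to\A$, and $a_0\in\Img(r)$. By transitivity we may
  assume $s(a_0)=a$. For every $f\in\MM$, the map $fs$ is injective
  because $rfs$ is.

  Suppose that $\Core$ is finite, and put $k:=sr$. All the sets
  $\Img(fk)$ have the size of $\Core$. On the open neighbourhood
  $\set{f'}{\Img(f'k)\supseteq\Img(fk)}$ of $f$, the map
  $f'\mapsto f'k$ therefore takes finitely many values. It is thus
  constant near $f$, and so is $f'(a)$.

  Suppose that $\Core$ is infinite and $\acl(a_0)=\{a_0\}$. Take
  self-embeddings $j_1,j_2$ of $\Core$ which fix $a_0$ and whose
  images meet only there, and put $k_i:=sj_ir$. Then
  $\Img(fk_1)\cap\Img(fk_2)=\{f(a)\}$ for all $f$, so
  $\set{f}{f(a)=b}$ is open.

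  Finally, let $\GG$ be primitive and $\Core$ infinite. For $u,v$ in
  $\Core$ there is $g\in\GG$ with $rgs(u)=rs(v)$, so $u\equiv v$.
  Consequently, the relation $u\approx v$ given by $v\in\acl(u)$ is an
  equivalence relation with finite classes. Put $x\sim y$ if
  $r'(x)\approx r'(y)$ for all homomorphisms
  $r'\colon\A\to\Core$. This is a $\GG$-invariant equivalence relation
  with infinitely many classes, so it is equality. As $u\approx v$
  implies $s(u)\sim s(v)$, the relation $\approx$ is equality too.
\end{proof}

\subsection{Ramsey structures}
\label{subsec:ramsey}

Let $\B$ be a homogeneous Ramsey structure in a finite relational
language, and let $H:=\Aut(\B)$. For every finite tuple $c$, the group
$H_c$ is extremely amenable~\cite{KPT}. A map $w\colon B\to B$ is
\emph{canonical over $c$} if $u\equiv_c v$ implies
$w(u)\equiv_c w(v)$ for all finite tuples $u,v$. The pointwise closure
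$\overline{H_cfH_c}$ contains such a map for every $f\colon B\to B$,
see~\cite{BPT,BP}. The map on types induced by $w$ is determined on
tuples of bounded length, and two canonical maps $w,w'$ inducing the
same map satisfy $w'\in\overline{H_cw}$. This gives:

\begin{lemma}\label{lem:canonical}
  For every finite tuple $c$ and every sequence $(f_n)$ in $B^B$, some
  $w\in B^B$ lies in $\overline{H_cf_nH_c}$ for infinitely many $n$.
\end{lemma}

The \emph{free superposition} of homogeneous structures without
algebraicity in disjoint languages is the Fra\"iss\'e limit of the
finite structures whose reducts embed into the respective factors. The
structures in Theorem~\ref{thm:A}\ref{kind:a} are Ramsey-expandable.
Indeed, ordered free amalgamation classes and partial orders with a
linear extension are Ramsey classes with strong amalgamation, and free
superpositions of such classes are Ramsey; see~\cite{RamseySurvey}.

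\section{Finer topologies -- strategy and definitions}
\label{sec:strategy}

\subsection{The obstruction}

The following construction extends those for monoids of injections
in~\cite{EJMMMP,EJMPP}.

\begin{proposition}\label{prop:obstruction}
  If $\A$ is homogeneous and does not have infinite fibres, then $\MM$
  has a Polish semigroup topology which is strictly finer than $\Tpw$.
\end{proposition}
\begin{proof}
  Let $c$ and $P$ violate Definition~\ref{def:fibres}. For $g\in\GG$,
  put $P_{g(c)}:=g(P)$. If $c_1\equiv c_2\equiv c$, $f(c_1)=c_2$ and
  $b\in P_{c_2}$, then $f^{-1}\{b\}\cap P_{c_1}$ is finite. For such
  $c_1,c_2,b$ and finite $S\subseteq A$, let
  \[
    Z(c_1,c_2,b,S):=\set{f\in\MM}{f(c_1)=c_2\text{ and }
    f^{-1}\{b\}\cap P_{c_1}\subseteq S}.
  \]
  These are countably many closed sets. Together with $\Tpw$ they
  generate a Polish topology, by~\cite[Lemmas~13.2
  and~13.3]{Kechris}.

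  To see that composition is continuous, note that $hk(u)\equiv u$
  implies $k(u)\equiv u$ for all $h,k\in\MM$ and all finite tuples
  $u$. Indeed, the three tuples satisfy the same atomic formulas, and
  $\A$ is homogeneous. Now let $hk\in Z(c_1,c_3,b,S)$. Then
  $c_2:=k(c_1)\equiv c$, and $S':=h^{-1}\{b\}\cap P_{c_2}$ is
  finite. The sets
  \[
    U:=Z(c_2,c_3,b,S'),\qquad
    V:=\set{k'}{k'(c_1)=c_2}\cap\bigcap_{y\in S'}Z(c_1,c_2,y,S)
  \]
  are neighbourhoods of $h$ and $k$. Suppose that $h'\in U$,
  $k'\in V$, $x\in P_{c_1}$ and $h'k'(x)=b$. Our observation for
  $u=(c_1,x)$ gives $k'(x)\in P_{c_2}$. Hence $k'(x)\in S'$ and
  $x\in S$. Thus $UV\subseteq Z(c_1,c_3,b,S)$.

  For $b\in P$, the set $Z(c,c,b,\emptyset)$ meets $\EE$ by
  Lemma~\ref{lem:facts}\ref{f:neumann}, but it does not meet
  $\GG$. So it is not $\Tpw$-open.
\end{proof}

\subsection{Hitting ideals and loose structures}

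The converse direction is organised around two notions.

\begin{definition}
  A \emph{hitting ideal} for a topology $\TT$ on $\MM$ is a nonempty
  set $X\subseteq\EE$ with $X\EE\subseteq X$ such that
  $\set{e\in X}{d\in\Img(e)}$ is $\TT$-dense in $X$ for every
  $d\in A$.
\end{definition}

\begin{definition}\label{def:loose}
  Let $N\prec\UU$ be a model. A set $Y\subseteq\UU$ is
  \emph{approachable} from $N$ if there is a model $N'$ with
  $N\prec N'\prec\UU$ such that for every finite tuple $c$ in $N'$
  there are $x\in N$ and $y\in Y\cap N'$ with $x\equiv_c y$.

  The structure $\A$ is \emph{loose} if it has no algebraicity and the
  following holds for all models $N\prec\UU$ and all
  $d\in\UU\setminus N$: either $N\cup\{d\}\prec\UU$, or some set which
  is definable over $N\cup\{d\}$ and disjoint from $N\cup\{d\}$ is
  approachable from $N$.
\end{definition}

Looseness depends only on the definable sets of $\A$ and makes no
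reference to endomorphisms. Our main technical results are the
following.

\begin{proposition}\label{prop:density}
  Let $\A$ be Ramsey-expandable, and let $\TT\supseteq\Tpw$ be a
  Polish semigroup topology on $\MM$. The following are equivalent.
  \begin{enumerate}[label=(\roman*)]
  \item There is a hitting ideal for $\TT$.
  \item $\GG$ is $\TT$-dense in $\EE$.
  \item $\TT=\Tpw$.
  \end{enumerate}
\end{proposition}

\begin{proposition}\label{prop:hitting}
  If $\A$ is loose and has infinite fibres, then every Polish
  semigroup topology $\TT\supseteq\Tpw$ on $\MM$ has a hitting ideal.
\end{proposition}

\begin{proposition}\label{prop:loose}
  The reducts in Theorem~\ref{thm:A}\ref{kind:a}, homogeneous or not,
  are loose. So are the homogeneous structures in
  Theorem~\ref{thm:A}\ref{kind:b}.
\end{proposition}

Theorem~\ref{thm:C} is part of Proposition~\ref{prop:density}.

\begin{proof}[Proof (of Theorem~\ref{thm:A} given
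  Propositions~\ref{prop:density}--\ref{prop:loose})]
  If $\A$ does not have infinite fibres, then
  Proposition~\ref{prop:obstruction} refutes both maximality and
  UPP. Suppose that it does. As $\A$ is loose and Ramsey-expandable,
  Propositions~\ref{prop:hitting} and~\ref{prop:density} show that
  every Polish semigroup topology containing $\Tpw$ equals $\Tpw$. If
  $\GG$ is primitive, then every Polish semigroup topology contains
  $\Tpw$ by Lemma~\ref{lem:coarsest}.
\end{proof}

The same proof applies to every loose, Ramsey-expandable, homogeneous
structure.

\section{A hitting ideal forces the pointwise topology}
\label{sec:density}

In this section we prove Proposition~\ref{prop:density}. Let $\A$ be a
reduct of a structure $\B$ as in Subsection~\ref{subsec:ramsey}. Put
$H:=\Aut(\B)$, and let $\overline{H}\subseteq\EE$ be its pointwise
closure.

\subsection{Cognate maps}

Adding parameters to the definition in~\cite{KP}, we call
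$u,w\in\MM$ \emph{cognate over $c$} if there are $h\in\MM$ and
$e,e',k,k'\in\overline{H}_c$ with
\begin{equation}\label{eq:cognate}
  eu=hk\qquad\text{and}\qquad e'w=hk'.
\end{equation}
As in~\cite{KP}, this can be checked on finite sets.

\begin{lemma}\label{lem:local}
  Let $u,w\in\MM$. Suppose that for every finite $F\subseteq A$ there
  is $v\in\MM$ such that each of $u$ and $w$ agrees on $F$ with an
  element of $H_cvH_c$. Then $u$ and $w$ are cognate over $c$.
\end{lemma}
\begin{proof}
  Let finite sets $F_n$ increase to $A$. Choose $v_n\in\MM$ and
  $e_n,e'_n,k_n,k'_n\in H_c$ such that $e_nu=v_nk_n$ and
  $e'_nw=v_nk'_n$ hold on $F_n$. In a nonprincipal ultrapower $\B^*$,
  the last four sequences define elementary embeddings
  $e,e',k,k'\colon\B\to\B^*$ fixing $c$. The sequence $(v_n)$ defines
  a map $h\colon B^*\to B^*$ which preserves the relations of $\A$,
  and~\eqref{eq:cognate} holds. Restrict $h$ to a countable elementary
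  substructure which is closed under $h$ and contains the four
  images. Then identify this substructure with $\B$ by an isomorphism
  fixing $c$.
\end{proof}

\begin{lemma}\label{lem:cognate-open}
  Let $\TT$ be a semigroup topology on $\MM$ which agrees with $\Tpw$
  on $\overline{H}$, and let $f\in O\in\TT$. There are a finite tuple
  $c$ and $O'\in\TT$ with $f\in O'$ such that $O$ contains every map
  which is cognate over $c$ to an element of $O'$.
\end{lemma}
\begin{proof}
  By continuity of composition, there are open neighbourhoods
  $O=O_0,O_1,O_2,O_3$ of $f$ and a finite tuple $c$ with
  $\overline{H}_cO_{i+1}\overline{H}_c\subseteq O_i$ for $i<3$. Put
  $O':=O_3$, and assume~\eqref{eq:cognate} with $u\in O_3$. Then
  $hk=eu\in O_2$. As $k$ is a $\TT$-limit of elements of $H_c$, some
  $g\in H_c$ satisfies $hg\in O_2$. Hence
  $e'w=(hg)(g^{-1}k')\in O_1$. In the same way, some $g'\in H_c$
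  satisfies $g'w\in O_1$, and therefore $w\in O_0$.
\end{proof}

\subsection{Proving Proposition~\ref{prop:density}}

\begin{proof}[Proof (of Proposition~\ref{prop:density})]
  If (iii) holds, then $\EE$ is a hitting ideal.

  \textbf{(i) implies (ii).} Let $K$ be the $\TT$-closure of a hitting
  ideal. Then $K\subseteq\EE$ and $K\EE\subseteq K$. The sets
  $\set{e\in K}{d\in\Img(e)}$ are open and dense in the Polish space
  $(K,\TT)$. Their intersection $K\cap\GG$ is therefore dense in $K$.
  In particular $K$ contains an automorphism, so $K=\EE$.

  \textbf{(ii) implies (iii).} We first show that the topologies agree
  on $\EE$. Let $e\in\EE$, and let $O$ be a $\TT$-closed
  $\TT$-neighbourhood of $e$. We saw in the proof of
  Lemma~\ref{lem:units} that the topologies agree on $\GG$. So there
  are a $\TT$-neighbourhood $O'$ of $e$ and a finite tuple $c$ with
  $O'\GG_c\subseteq O$. The set $W:=\set{e'\in\EE}{e'(c)=e(c)}$ is
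  $\TT$-open in $\EE$. By (ii) there is $g\in O'\cap W\cap\GG$, and
  $W\cap\GG=g\GG_c\subseteq O$. By (ii) again, $W\cap\GG$ is
  $\TT$-dense in $W$, so $W\subseteq O$. Since $\TT$ is regular, the
  topologies agree on $\EE$.

  Now let $f\in O\in\TT$, and let $f_n\to f$ pointwise in $\MM$. It
  suffices to show that $f_n\in O$ for some $n$.
  Lemma~\ref{lem:cognate-open} applied to $O$ gives $c'$ and $O'$, and
  applied to $O'$ it gives $c''$ and $O''$. Let $c:=(c',c'')$. By
  Lemma~\ref{lem:canonical}, after passing to a subsequence, a single
  map $w$ lies in all the sets $\overline{H_cf_nH_c}$. On any finite
  set, $f$ agrees with some $f_n$. So $f$ and $w$ are cognate over $c$
  by Lemma~\ref{lem:local}, and hence $w\in O'$. By the same lemma,
  $w$ and $f_n$ are cognate over $c$, and hence $f_n\in O$.
\end{proof}

\section{Infinite fibres yield a hitting ideal}
\label{sec:hitting}

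In this section we prove Proposition~\ref{prop:hitting}. We fix a
Polish semigroup topology $\TT\supseteq\Tpw$ on $\MM$, and topological
terms refer to $\TT$. The proof rests on three lemmas. We state and
combine them first, and prove them afterwards.

\subsection{Proving Proposition~\ref{prop:hitting}}

The first lemma provides a set $\RR\subseteq\MM$ with
$\RR\MM\subseteq\RR$. We call a homomorphism $f$ from a model $N$ to
$\A$ \emph{recurrent} if $f\iota\in\RR$ for some isomorphism
$\iota\colon\A\to N$, or equivalently for all of them. Composing a
recurrent map on the right with a homomorphism of models gives a
recurrent map.

\begin{lemma}[Recurrence Lemma]\label{lem:recurrence}
  There is a $G_\delta$ set $\RR\subseteq\MM$ with
  $\RR\MM\subseteq\RR$ and $\RR\cap\EE\neq\emptyset$ which has the
  following property. Let $f\colon N\to\A$ be recurrent, let $O$ be a
  neighbourhood of $f$, and let $d\in A$. Suppose that $f=hk$ for a
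  model $N'$ and homomorphisms $k\colon N\to N'$ and
  $h\colon N'\to\UU$. Then there is an elementary map
  $\alpha\colon h(N')\cup\{d\}\to A$ fixing $d$ such that $\alpha h$
  is recurrent and $\alpha hk\in O$.
\end{lemma}

\begin{lemma}[Approach Lemma]\label{lem:approach}
  Let $\A$ be loose and $d\in A$. Let $e_1\colon N\to\A$ be a
  recurrent elementary embedding with $d\notin\Img(e_1)$. Then every
  neighbourhood of $e_1$ contains a recurrent elementary embedding
  $e_2$ with $d\notin\Img(e_2)$ and $\Img(e_2)\cup\{d\}\prec\A$.
\end{lemma}

By $\omega$-categoricity, the pair $(\Img(e_2),d)$ is determined up to
isomorphism. We may therefore identify it with any pair of this kind
that we care to construct. The third lemma provides a suitable one.

\begin{lemma}[Merging Lemma]\label{lem:merging}
  Suppose that $\A$ has no algebraicity and has infinite fibres, and
  let $d\in A$. There are models
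  $N_1\prec N_1\cup\{d_*\}\prec N_2$ with $d_*\notin N_1$ and
  $d_*\equiv d$, an elementary embedding $k\colon\A\to N_1$, and a set
  $Z\subseteq N_2\setminus N_1$ such that the following hold.
  \begin{enumerate}[label=(\roman*)]
  \item\label{m:pi} The map $\pi$ on $N_1\cup Z$ which fixes $N_1$
    pointwise and sends $Z$ to $d_*$ preserves existential positive
    formulas in $N_2$.
  \item\label{m:move} Let $c$ be a finite tuple in $N_1$, and let
    $a\in A$ satisfy $k(a)\notin c$ and $k(a)\equiv d_*$. Then there
    is a tuple $\tilde c$ in $N_1$ with
    $(\tilde c,d_*)\equiv(c,k(a))$ and with the following
    property. For every finite tuple $c'$ in $N_2$ there are
    $\sigma\in\Aut(N_1)$ and $g\in\Aut(N_2)_{c'}$ such that
    $\sigma(c)=\tilde c$, the image of $g\sigma k$ lies in
    $N_1\cup Z$, and $\pi g\sigma k$ is an elementary embedding which
    sends $a$ to $d_*$.
  \end{enumerate}
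\end{lemma}

\begin{proof}[Proof (of Proposition~\ref{prop:hitting} given
  Lemmas~\ref{lem:recurrence}--\ref{lem:merging})]
  We show that $X:=\RR\cap\EE$ is a hitting ideal. It is nonempty, and
  $X\EE\subseteq X$. Let $e\in X$, let $O$ be an open neighbourhood of
  $e$, and let $d\notin\Img(e)$. We need an element of $X\cap O$ with
  $d$ in its image. Take $N_1,N_2,d_*,k,Z,\pi$ from the Merging Lemma.

  \textbf{Step 1: splitting off $k$.} By
  Lemma~\ref{lem:facts}\ref{f:coheir}, we have $e=h_1k$ for an
  elementary $h_1\colon N_1\to\UU$ such that $\tp(d/h_1(N_1))$ is
  finitely satisfiable in $e(A)$. In particular $d\notin h_1(N_1)$.
  The Recurrence Lemma gives an elementary map $\alpha_1$ fixing $d$
  such that $e_1:=\alpha_1h_1$ is recurrent and $e_1k\in O$. Choose
  open sets $U\subseteq\Hom(N_1,\A)$ and $V\subseteq\Hom(\A,N_1)$
  containing $e_1$ and $k$, and then by Lemma~\ref{lem:units} a finite
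  tuple $c$ in $N_1$, such that
  \begin{equation}\label{eq:UV}
    UV\subseteq O\qquad\text{and}\qquad\Aut(N_1)_c\,k\subseteq V.
  \end{equation}
  By finite satisfiability, some $a\in A$ satisfies
  $(c,k(a))\equiv(e_1(c),d)$. Then $k(a)\notin c$ and
  $k(a)\equiv d_*$. Let $\tilde c$ be as in
  Lemma~\ref{lem:merging}\ref{m:move}.

  \textbf{Step 2: approaching $d$.} The Approach Lemma gives a
  recurrent elementary embedding $e_2\in U$ with $e_2(c)=e_1(c)$,
  $d\notin\Img(e_2)$ and $\Img(e_2)\cup\{d\}\prec\A$. As
  $(\tilde c,d_*)\equiv(e_2(c),d)$, there is an isomorphism
  \[
    \theta\colon N_1\cup\{d_*\}\to\Img(e_2)\cup\{d\}
    \qquad\text{with}\qquad
    \theta(\tilde c)=e_2(c),\quad\theta(d_*)=d.
  \]
  Its restriction to $N_1$ is $e_2\rho$ for some $\rho\in\Aut(N_1)$
  with $\rho(\tilde c)=c$.

  \textbf{Step 3: merging.} By Lemma~\ref{lem:merging}\ref{m:pi} and
  Lemma~\ref{lem:facts}\ref{f:extend}, the map $\theta\pi$ extends to
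  a homomorphism $h\colon N_2\to\UU$. Let $j\colon N_1\to N_2$ be the
  inclusion. Then $hj=e_2\rho$ is recurrent and lies in the open set
  $U\rho$. The Recurrence Lemma gives an elementary map $\alpha$
  fixing $d$ such that $\alpha h$ is recurrent and
  $\alpha hj\in U\rho$. By Lemma~\ref{lem:units}, there is a finite
  tuple $c'$ in $N_2$ with $\alpha hgj\in U\rho$ for all
  $g\in\Aut(N_2)_{c'}$.

  Choose $\sigma$ and $g$ for this $c'$ as in
  Lemma~\ref{lem:merging}\ref{m:move}. Since $\rho\sigma$ fixes $c$,
  we obtain from~\eqref{eq:UV} that
  \[
    e':=\alpha hgj\sigma k=(\alpha hgj\rho^{-1})(\rho\sigma k)
    \in UV\subseteq O.
  \]
  The map $e'$ is recurrent because $\alpha h$ is. It equals
  $\alpha\theta(\pi g\sigma k)$, so it is elementary and $e'(a)=d$.
\end{proof}

\subsection{Proving the Recurrence Lemma~\ref{lem:recurrence}}

We use the club filter on the countable subsets of $\UU$, in the
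manner of Kueker~\cite{Kueker}. We recall three facts,
see~\cite[Chapter~8]{Jech}. The models $N\prec\UU$ containing a given
countable set form a club. If a stationary set is split into countably
many pieces, then one piece is stationary. Finally, by Fodor's lemma,
a function which selects an element of each member of a stationary set
is constant on a stationary subset.

\begin{proof}[Proof (of the Recurrence Lemma~\ref{lem:recurrence})]
  Let $h\colon\A\to\UU$ be a homomorphism, let $\delta\in\UU$ and
  $d\in A$, and let $O\subseteq\MM$ be open. Denote by
  $S(h,\delta,d,O)$ the set of models $L\prec\UU$ containing
  $h(A)\cup\{\delta\}$ for which some isomorphism
  $\alpha\colon L\to\A$ satisfies $\alpha(\delta)=d$ and
  $\alpha h\in O$. Fix a countable basis $\mathcal{B}$ of $\TT$, and
  put
  \begin{align*}
    W(O,d)&:=\set{f\in\MM}{S(f,d,d,O)\text{ is stationary}},\\
    \RR&:=\set{f\in\MM}{f\in W(O,d)\text{ for all }d\in A
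          \text{ and all }O\in\mathcal{B}\text{ with }f\in O}.
  \end{align*}
  An element $f$ of $\RR$ lies in $W(O,d)$ for every open $O\ni f$.
  For $k\in\MM$ we have
  $S(f,d,d,\set{f'}{f'k\in O})\subseteq S(fk,d,d,O)$, and this gives
  $\RR\MM\subseteq\RR$.

  Each set $W(O,d)$ is open. Indeed, let $f\in W(O,d)$. For each
  $L\in S(f,d,d,O)$ containing $A$, pick a witness $\alpha_L$. Its
  restriction to $A$ lies in $\MM$, so there is $O_L\in\mathcal{B}$
  with $f\in O_L$ and $\alpha_LO_L\subseteq O$. A single set $O'$
  serves as $O_L$ for stationarily many $L$, and then
  $f\in O'\subseteq W(O,d)$. It follows that $\RR$ is $G_\delta$.

  \textbf{Claim.} For every homomorphism $h\colon\A\to\UU$, there is a
  club of models $L\supseteq h(A)$ such that $\alpha h\in\RR$ for all
  isomorphisms $\alpha\colon L\to\A$.

  Suppose not. Then for stationarily many $L$ there are an isomorphism
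  $\alpha_L\colon L\to\A$, a set $O_L\in\mathcal{B}$ and $d_L\in A$
  with $\alpha_Lh\in O_L\setminus W(O_L,d_L)$. On a stationary set $S$
  of such $L$, the values $O:=O_L$, $d:=d_L$ and
  $\delta:=\alpha_L^{-1}(d_L)$ are constant. Fix $L\in S$, and extend
  $\alpha_L$ to an automorphism $\beta$ of $\UU$. For every
  $L'\in S$, the isomorphism
  $\alpha_{L'}\beta^{-1}\colon\beta(L')\to\A$ fixes $d$ and carries
  $\alpha_Lh$ to $\alpha_{L'}h\in O$. Thus $S(\alpha_Lh,d,d,O)$
  contains the stationary set $\set{\beta(L')}{L'\in S}$. This
  contradicts $\alpha_Lh\notin W(O,d)$ and proves the claim.

  Applied to the inclusion of $\A$ in $\UU$, the claim gives
  $\RR\cap\EE\neq\emptyset$. For the last assertion of the lemma we
  may assume $N=N'=\A$. The stationary set $S(f,d,d,O)$ meets the club
  which the claim provides for $h$. For $L$ in the intersection, the
  witness $\alpha$ of $L\in S(f,d,d,O)$ is as required.
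\end{proof}

\subsection{Proving the Approach Lemma~\ref{lem:approach}}

\begin{proof}[Proof (of the Approach Lemma~\ref{lem:approach})]
  Let $U$ be an open neighbourhood of $e_1$, and let $K$ be the set of
  recurrent elementary embeddings $f\in U$ with $d\notin\Img(f)$. It
  is a nonempty $G_\delta$ set, so it is Polish. For every formula
  $\varphi$ and every finite tuple $u$ in $N$, the set
  \[
    D(\varphi,u):=\set{f\in K}{\A\models\varphi(f(x),f(u),d)
    \text{ for some }x\in N}
  \]
  is open in $K$. By Baire's theorem, some $e_2\in K$ lies on the
  boundary of none of these countably many sets. We claim that
  $e_2(N)\cup\{d\}\prec\A$.

  Suppose not. By looseness, some formula $\varphi(y,e_2(u),d)$
  defines a set $Y\subseteq\UU$ which is disjoint from
  $e_2(N)\cup\{d\}$ and approachable from $e_2(N)$. Let $N'$ witness
  approachability. By Lemma~\ref{lem:facts}\ref{f:remove}, we may
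  assume $d\notin N'$. As $e_2\notin D(\varphi,u)$, some open
  neighbourhood $O\subseteq U$ of $e_2$ is disjoint from
  $D(\varphi,u)$. We may assume that all its elements agree with $e_2$
  on $u$.

  Apply the Recurrence Lemma to the factorisation of $e_2$ through the
  inclusion of $N'$ in $\UU$. We obtain an elementary map
  $\alpha\colon N'\cup\{d\}\to A$ fixing $d$, whose restriction to
  $N'$ is recurrent, and which satisfies $\alpha e_2\in O$. In
  particular, $\alpha$ fixes $e_2(u)$. By Lemma~\ref{lem:units}, there
  is a finite tuple $c$ in $N'$ with $\alpha ge_2\in O$ for all
  $g\in\Aut(N')_c$. By approachability, one such $g$ moves an element
  of $e_2(N)$ to some $y\in Y$. The map $f:=\alpha ge_2$ belongs to
  $K\cap O$. Its image contains $\alpha(y)$, which satisfies
  $\varphi(\alpha(y),f(u),d)$. So $f\in D(\varphi,u)$, a
  contradiction.
\end{proof}

\subsection{Proving the Merging Lemma~\ref{lem:merging}}

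The models $N_1$ and $N_2$ will be cut out of an iterated ultrapower
of $\A$; see~\cite[Section~6.5]{CK} for this construction.

\begin{proof}[Proof (of the Merging Lemma~\ref{lem:merging})]
  \textbf{Twins of $d$.} Let $E\subseteq A\setminus\{d\}$ be
  finite. The orbit of $d$ over $E$ is infinite, so some endomorphism
  fixing $E$ sends two of its elements to the same element of the
  orbit. Compose on both sides with automorphisms fixing $E$. This
  gives $t\neq d$ with $t\equiv_Ed$, and an endomorphism which fixes
  $E\cup\{d\}$ and sends $t$ to $d$. We choose finite sets $E_n$
  increasing to $A\setminus\{d\}$, with corresponding elements $t_n$
  and endomorphisms $h_n$, such that $t_n\in E_{n+1}$.

  \textbf{The iterated ultrapower.} Let $\mathcal{U}$ be a
  nonprincipal ultrafilter on $\omega$, and let
  $I:=\Q\setminus\{0\}$. For $S=\{q_1<\dots<q_m\}\subseteq I$, let
  $\mathcal{U}_S$ consist of the sets $D\subseteq\omega^S$ such that
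  for $\mathcal{U}$-almost all $n_{q_1}$, \dots, for
  $\mathcal{U}$-almost all $n_{q_m}$, we have $(n_q)_{q\in S}\in D$.
  Let $F(S)$ be the ultrapower of $\A$ by $\mathcal{U}_S$. It is
  $\aleph_1$-saturated if $S\neq\emptyset$. The projections make the
  $F(S)$ a directed system under elementary embeddings. Let $F$ be its
  union, and let $F^-\prec F$ be the union of those $F(S)$ for which
  $S$ consists of negative numbers.

  Let $d_*\in F(\emptyset)$ be the copy of $d$, and let
  $z_q\in F(\{q\})$ be the class of $(t_n)_{n}$. The group
  $\Aut(I,<)$ acts on $F$ by renaming coordinates. An element $\gamma$
  sends $z_q$ to $z_{\gamma(q)}$, and it fixes $F(S)$ pointwise if it
  fixes $S$.

  Let $u$ be a finite tuple in $F(S)\setminus\{d_*\}$, and let
  $q_1<\dots<q_m$ lie above $S$. For almost all
  $(\bar n,n_1,\dots,n_m)$, the tuple $u(\bar n)$ lies in $E_{n_1}$
  and $n_1<\dots<n_m$. For such indices we have
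  $t_{n_1}\equiv_{u(\bar n)}d$, and $h_{n_1}\cdots h_{n_m}$ sends
  $(u(\bar n),t_{n_1},\dots,t_{n_m})$ to $(u(\bar n),d,\dots,d)$. By
  \L o\'s's theorem, $z_{q_1}\neq d_*$ and
  \begin{gather}
    z_{q_1}\equiv_u d_*,\label{eq:twin}\\
    F\models\varphi(u,z_{q_1},\dots,z_{q_m})\rightarrow
    \varphi(u,d_*,\dots,d_*)
    \quad\text{for existential positive }\varphi.\label{eq:merge}
  \end{gather}

  \textbf{Bounded embeddings.} Call an elementary embedding
  $x\colon\A\to F$ \emph{bounded} if its image lies in
  $F(S)\setminus\{d_*\}$ for a finite set $S$ of negative numbers. By
  Lemma~\ref{lem:facts}\ref{f:remove} there is a bounded embedding; we
  fix one and call it $k$. We make two observations.
  \begin{enumerate}[label=(\arabic*)]
  \item Let $x,x'$ be bounded, and let $v,v'$ be finite tuples in
    $F^-\setminus\{d_*\}$ with $(x,v)\equiv(x',v')$. Then for every
    $b\in F^-\setminus\{d_*\}$ there is $b'\in F^-\setminus\{d_*\}$
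    with $(x,v,b)\equiv(x',v',b')$. This is clear if $b$ occurs in
    $(x,v)$. Otherwise the required type is not algebraic, so it has
    infinitely many realisations in an $\aleph_1$-saturated
    $F(S)\subseteq F^-$ containing $x'$ and $v'$.
  \item Let $c$ be a finite tuple in $F^-\setminus\{d_*\}$, and let
    $a\in A$ satisfy $k(a)\notin c$ and $k(a)\equiv d_*$. By
    saturation, there are an elementary embedding
    $x^*\colon\A\to F(\{-1\})$ and a tuple $\tilde c$ in $F(\{-1\})$
    with $x^*(a)=d_*$ and $(x^*,\tilde c)\equiv(k,c)$. Note that
    $d_*\notin\tilde c$. For $q\in I$ with $q>-1$, let $x^q$ arise
    from $x^*$ by changing the value at $a$ to $z_q$.
    By~\eqref{eq:twin} we have $(x^q,\tilde c)\equiv(k,c)$, and $x^q$
    is bounded if $q<0$.
  \end{enumerate}

  \textbf{The models.} Let $\Gamma$ be a countable dense subgroup of
  $\Aut(I,<)$. Closing off in $\omega$ steps, we obtain a countable
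  $\Gamma$-invariant $N_2\prec F$ and a countable set
  $\mathcal{X}\ni k$ of bounded embeddings into $N_2$ with the
  following properties, where $N_1:=(N_2\cap F^-)\setminus\{d_*\}$.
  \begin{itemize}
  \item $N_2$ contains $d_*$ and all $z_q$, and
    $N_2\cap F^-\prec F$.
  \item In (1), if $x,x'\in\mathcal{X}$ and $v,v',b$ lie in $N_1$,
    then $b'$ can be chosen in $N_1$.
  \item In (2), if $c$ lies in $N_1$, then $x^*$ and $\tilde c$ can be
    chosen within $N_2$ and so that $x^q\in\mathcal{X}$ for all
    $-1<q<0$.
  \end{itemize}
  By Lemma~\ref{lem:facts}\ref{f:remove}, $N_1\prec N_1\cup\{d_*\}$.
  Put $Z:=\set{z_q}{q>0}$. This set is disjoint from $N_1$
  by~\eqref{eq:twin}, and~\ref{m:pi} follows from~\eqref{eq:merge}.

  For~\ref{m:move}, take $x^*$ and $\tilde c$ from (2). Given $c'$,
  choose a finite $S\subseteq I$ containing $-1$ such that $c'$ lies
  in $F(S)$. Choose $q<0<q'$ such that $[q,q']$ does not meet $S$, and
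  $g\in\Gamma$ fixing $S$ with $g(q)=q'$. Then $g$ acts as an element
  of $\Aut(N_2)_{c'}$, and $gx^q=x^{q'}$. Since
  $(k,c)\equiv(x^q,\tilde c)$, a back-and-forth construction based on
  (1) gives $\sigma\in\Aut(N_1)$ with $\sigma k=x^q$ and
  $\sigma(c)=\tilde c$. Hence $g\sigma k=x^{q'}$ has its image in
  $N_1\cup Z$, and $\pi g\sigma k=x^*$.
\end{proof}

\section{Two classes of loose structures}
\label{sec:loose}

In this section we prove Proposition~\ref{prop:loose}. Let
$N\prec\UU$ be a model, and let $\mathfrak{r}$ be a complete $1$-type
over $\UU$ which is finitely satisfiable in $N$. A \emph{Morley
sequence} of $\mathfrak{r}$ is a sequence $(y_i)_{i<\omega}$ in which
each $y_i$ realises the restriction of $\mathfrak{r}$ to
$N\cup\set{y_j}{j<i}$. All Morley sequences of $\mathfrak{r}$ have the
same type over $N$.

\begin{lemma}\label{lem:morley}
  A set $Y$ containing a Morley sequence of $\mathfrak{r}$ is
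  approachable from $N$.
\end{lemma}
\begin{proof}
  Build models $N=L_0\prec L_1\prec\dots\prec\UU$ and elements
  $y_i\in L_{i+1}$ realising $\mathfrak{r}$ over $L_i$. For every
  finite tuple $c$ in $L_i$, the type of $y_i$ over $c$ is realised in
  $N$. An automorphism of $\UU$ fixing $N$ moves the Morley sequence
  $(y_i)$ into $Y$, and it moves $\bigcup_iL_i$ to a witness of
  approachability.
\end{proof}

\subsection{Reducts of free superpositions}

Consider the following property of a structure $\B$.
\begin{itemize}
\item[$(*)$] For all finite $C_0\subseteq C\subseteq B$, all
  $d\notin C$ and all $y\notin C_0\cup\{d\}$, there is $y'\notin C$
  with $y'\equiv_{C_0\cup\{d\}}y$ whose type over $C$ \emph{does not
  split over $C_0$}. This means that tuples from $C$ with the same
  type over $C_0$ have the same type over $C_0\cup\{y'\}$.
\end{itemize}

\begin{lemma}\label{lem:star}
  The free superpositions in Theorem~\ref{thm:A}\ref{kind:a}
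  satisfy~$(*)$.
\end{lemma}
\begin{proof}
  For each factor we describe an extension of $C\cup\{d\}$ by a new
  point $y'$. The union of these extensions then works for the
  superposition.

  In the case of free amalgamation, amalgamate $C_0\cup\{d,y\}$ and
  $C\cup\{d\}$ freely over $C_0\cup\{d\}$.

  For $(\Q,<)$, let $J$ be the maximal interval around $y$ which
  avoids $C_0$. Place $y'$ in $J$, above all points of
  $J\cap(C\cup\{d\})$ if $d<y$, and below all of them if $y<d$.

  For the random partial order, we may assume by duality that
  $d\not<y$. Let $L$ and $L'$ be the sets of elements of $C_0$ below
  and above $y$. Put $z<y'$ if and only if $z\leq l$ for some
  $l\in L$. If $y$ and $d$ are incomparable, put $y'<z$ if and only if
  $l'\leq z$ for some $l'\in L'$. If $y<d$, put $y'<z$ if and only if
  $l<z$ for all $l\in L$ and $z\not\leq u$ for all
  $u\in C_0\setminus L'$. In both cases the elements below $y'$ form a
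  down-set, those above it form an up-set, and the former lie below
  the latter. So we obtain a partial order. It relates $y'$ to
  $C_0\cup\{d\}$ in the same way as $y$, and the relation of $y'$ to
  $z$ depends only on $\tp(z/C_0)$.
\end{proof}

\begin{proof}[Proof (of Proposition~\ref{prop:loose},
  case~\ref{kind:a})]
  Let $\A$ be a reduct of a free superposition $\B$ as above. It has
  no algebraicity because $\B$ has none. Let $N$ and $d$ be as in
  Definition~\ref{def:loose}, and suppose that $N\cup\{d\}$ is not an
  elementary substructure. By the Tarski--Vaught test, there is a
  nonempty set $Y$ which is disjoint from $N\cup\{d\}$ and definable
  over $C_0\cup\{d\}$ for a finite $C_0\subseteq N$. We show that $Y$
  is approachable. This depends only on the formula and on the type of
  $(N,d)$. As $N\cong\A$, we may therefore work in a large model $\UU$
  of the theory of $\B$ and assume $N\prec\UU$ in the language of
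  $\B$. From here on, types refer to that language.

  For each finite $C$ with $C_0\subseteq C\subseteq\UU\setminus\{d\}$,
  property~$(*)$ gives $y_C\in Y$ whose type over $C$ does not split
  over $C_0$. Take the limit of the types of the $y_C$ along an
  ultrafilter containing all sets $\set{C}{C\supseteq C'}$. This is a
  type $\mathfrak{q}$ over $\UU\setminus\{d\}$ which does not split
  over $C_0$, and its restriction to any finite set is realised in
  $Y$. Call $b_1,\dots,b_m\in\UU\setminus\{d\}$ a
  \emph{$\mathfrak{q}$-sequence over $C$} if each $b_i$ realises
  $\mathfrak{q}$ over $C\cup\set{b_j}{j<i}$. Such sequences exist
  inside $Y$. By non-splitting, all those of length $m$ have the same
  type over $C$.

  Let finite sets $C_0\subseteq C_1\subseteq\cdots$ exhaust $N$ such
  that some $x_n\in C_{n+1}$ realises $\mathfrak{q}$ over $C_n$. Let
  $\mathfrak{r}$ be the limit of the types $\tp(x_n/\UU)$ along a
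  nonprincipal ultrafilter. Let $y_1,\dots,y_m$ begin a Morley
  sequence of $\mathfrak{r}$, and fix $n$. We can replace
  $y_m,\dots,y_1$, in this order, by $x_{n_m},\dots,x_{n_1}$ with
  $n<n_m<\dots<n_1$, without changing the type over $C_n$. Hence
  $(y_m,\dots,y_1)$ has the type over $C_n$ of a
  $\mathfrak{q}$-sequence, and this type is realised in $Y^m$. By
  compactness, $Y$ contains a Morley sequence of $\mathfrak{r}$, and
  Lemma~\ref{lem:morley} applies.
\end{proof}

\subsection{Binary structures}

Let $\A$ be as in Theorem~\ref{thm:A}\ref{kind:b}. By homogeneity, the
type of a tuple is determined by the types of its pairs. We use one
standard fact from stability theory. If $\varphi(y,z)$ does not have
the order property and $(y_i)$ is indiscernible over its parameters,
then there is $m$ such that, for every $z$, the formula
$\varphi(y_i,z)$ holds for at most $m$ indices $i$ or fails for at
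most $m$ indices $i$. The same is true with $y$ and $z$ exchanged.

\begin{lemma}\label{lem:order}
  Let $Q,P\subseteq\UU$ be the sets of realisations of two
  non-algebraic $1$-types over a finite tuple $c$. Let
  $\varphi\subseteq Q\times P$ be definable over $c$. Suppose that
  $\varphi$ holds for some pair of distinct elements in $Q\times P$
  and fails for another such pair. Then $\varphi$ has the order
  property.
\end{lemma}
\begin{proof}
  Suppose not. As there is no algebraicity, there are $z\in P$ and a
  sequence of distinct elements $y_i$, indiscernible over $c$, with
  $\varphi(y_i,z)$ for all $i$. The set
  $\set{z'}{\varphi(y_i,z')\text{ for almost all }i}$ is definable, by
  majority vote, over $c$ and any $2m+1$ of the $y_i$. Using two
  disjoint choices, we see that it is definable over $c$. It contains
  $z$, so it equals $P$. Thus for every finite subset of $P$, some
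  element of $Q$ is $\varphi$-related to all its members. In the same
  way, for every finite subset of $Q$, some element of $P$ is
  $\varphi$-related to none of its members. Alternating between these
  statements produces the order property, a contradiction.
\end{proof}

\begin{proof}[Proof (of Proposition~\ref{prop:loose},
  case~\ref{kind:b})]
  Let $N$ and $d$ be as in Definition~\ref{def:loose}, and suppose
  that $N\cup\{d\}$ is not an elementary substructure. For a
  non-algebraic $1$-type $q$ over a finite subset of $N$, put
  \[
    X(q):=\set{\tp(y,d)}{y\models q,\ y\in N},\qquad
    X'(q):=\set{\tp(y,d)}{y\models q,\ y\neq d}\setminus X(q).
  \]
  These sets are finite, and $X(q)\neq\emptyset$. By the
  Tarski--Vaught test and binarity, $X'(q)\neq\emptyset$ for some
  $q$. Among such types choose $q_0$ with $|X(q_0)|$ minimal. If
  $q\supseteq q_0$ and $X'(q)\neq\emptyset$, then $X(q)=X(q_0)$ and
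  hence $X'(q)\subseteq X'(q_0)$.

  We construct types $q_0\subseteq q_1\subseteq\cdots$ with
  $X'(q_n)\neq\emptyset$, over finite sets $C_n$ which exhaust $N$.
  Given $q_n$, apply Lemma~\ref{lem:order} to the relation
  \[
    \varphi(y,z)\quad:\Longleftrightarrow\quad
    y\models q_n,\quad z\equiv_{C_n}d,\quad\tp(y,z)\in X'(q_n).
  \]
  We get a sequence $(y_i,z_i)_{i\in\Q}$, indiscernible over $C_n$,
  such that $\varphi(y_i,z_j)$ holds exactly for $i<j$. By
  indiscernibility, $y_i\neq z_j$ for $i\neq j$. We may assume
  $z_0=d$. Let $s_n$ be the common type of the pairs $(y_i,y_j)$ with
  $i<j$, and let $r_n\in X'(q_n)$ be the common type of the pairs
  $(y_i,d)$ with $i<0$. Since $\tp(y_1,d)\in X(q_n)$, binarity allows
  us to move the sequence over $C_n\cup\{d\}$ so that $x_n:=y_1$ lies
  in $N$. Let $C_{n+1}$ consist of $C_n$, $x_n$ and the $n$-th element
  of $N$, and put $q_{n+1}:=\tp(y_{-1}/C_{n+1})$. We have
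  $y_{-1}\notin N$ and $r_n\in X'(q_{n+1})$, so the construction
  continues.

  On an infinite set $J$ of indices, $(r_n,s_n)$ takes a constant
  value $(r,s)$. Let $\mathfrak{r}$ be the limit of the types
  $\tp(x_n/\UU)$ along a nonprincipal ultrafilter on $J$. Its
  restriction to $N$ is $q_\infty:=\bigcup_nq_n$. Every realisation
  $y$ of $q_\infty$ satisfies $\tp(y,x_n)=s$ for $n\in J$. By
  binarity, the Morley sequences of $\mathfrak{r}$ are therefore
  exactly the sequences of realisations of $q_\infty$ whose increasing
  pairs have type $s$. For every $n\in J$, the set
  \[
    Y:=\set{y}{y\models q_0\text{ and }\tp(y,d)=r}
  \]
  contains an infinite sequence of realisations of $q_n$ whose
  increasing pairs have type $s$. By compactness, $Y$ contains a
  Morley sequence of $\mathfrak{r}$, so it is approachable by
  Lemma~\ref{lem:morley}. It is disjoint from $N\cup\{d\}$ because
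  $r\in X'(q_0)$.
\end{proof}

\section{Homogeneous graphs}
\label{sec:graphs}

For complete multipartite graphs we construct a hitting ideal by hand.

\begin{proposition}\label{prop:multipartite}
  Let $\A$ be the complete multipartite graph with $m$ countably
  infinite parts, where $2\leq m\leq\omega$. Then $\MM$ has UPP.
\end{proposition}
\begin{proof}
  The graph is transitive, it has no algebraicity, and its core is the
  clique $K_m$. By Lemma~\ref{lem:coarsest}, every Polish semigroup
  topology $\TT$ contains $\Tpw$. The graph is also Ramsey-expandable:
  for finite $m$ name the parts and add a generic order, and for
  $m=\omega$ add a generic order with convex parts~\cite{KPT}. By
  Proposition~\ref{prop:density}, it suffices to show that
  \[
    X:=\set{e\in\EE}{D\setminus\Img(e)\text{ is infinite for every
    part }D}
  \]
  is a hitting ideal for $\TT$. Clearly $X\neq\emptyset$ and
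  $X\EE\subseteq X$. Let $e\in X$, let $O$ be an open neighbourhood of
  $e$, let $d\notin\Img(e)$, and let $D$ be the part containing $d$.

  Write $e=e_1k$ with $e_1,k\in X$, where $k$ maps every part into
  itself and $d\notin\Img(e_1)$. Choose an open neighbourhood $U$ of
  $e_1$ and a finite set $c$ with $U\GG_ck\subseteq O$. If $e_1$ maps
  some part into $D$, let $C$ be that part. Otherwise let $C$ be any
  part disjoint from $c$. In both cases, $e_1$ maps no part other than
  $C$ into $D$.

  Let $N$ arise from $\A$ by adding a countably infinite set $Y$ of
  new vertices to the part $C$. Extend $e_1$ to $h\colon N\to\A$ by
  mapping $Y$ onto $D$ with all fibres infinite. Then $h$ is a
  homomorphism. By Lemma~\ref{lem:units}, there is a finite
  $c'\supseteq c$ such that $hg|_A\in U$ for all $g\in\Aut(N)_{c'}$.
  Let $g$ exchange $C\setminus c'$ with $Y\setminus c'$ and fix all
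  other vertices. Then $f:=hg|_A\in U$ maps $C\setminus c'$ onto $D$
  and agrees with $e_1$ elsewhere.

  Choose an infinite set $Z\subseteq C\setminus c'$ on which $f$ is
  injective, such that $f(Z)$ contains $d$, avoids $e_1(c)$, and has
  infinite complement in $D$. Both $Z$ and $k(C)\setminus c$ are
  infinite and have infinite complement in $C\setminus c$. So some
  $\sigma\in\GG_c$ moving only vertices of $C$ maps $k(C)\setminus c$
  onto $Z$. The map $f\sigma k\in O$ agrees with $e$ outside $C$. It
  maps $C$ injectively onto $f(Z)\cup e_1(k(C)\cap c)$, and this set
  is contained in $D$ by the choice of $C$. Hence $f\sigma k$ belongs
  to $X$ and has $d$ in its image.
\end{proof}

\begin{proof}[Proof (of Theorem~\ref{thm:B})]
  Proposition~\ref{prop:obstruction} shows that (i) implies (ii).

  By~\cite{LW}, a countably infinite homogeneous graph is, up to
  complementation, the random graph, a generic $K_n$-free graph with
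  $n\geq3$, or a disjoint union of cliques of equal size. We check
  that those not listed in (iii) lack infinite fibres.
  \begin{itemize}
  \item In the generic $K_n$-free graph, any two non-adjacent vertices
    have a copy of $K_{n-1}$ in the union of their neighbourhoods. So
    all endomorphisms are injective.
  \item In its complement, and in a complete multipartite graph with
    finite parts, all independent sets are finite. Fibres of
    endomorphisms are independent sets.
  \item In a disjoint union of infinite cliques, the neighbours of a
    vertex $c$ form an infinite orbit of $\GG_c$. Every endomorphism
    is injective on this orbit.
  \end{itemize}
  Thus (ii) implies (iii). Finally, (iii) implies (i)
  by~\cite{EJMPP} for the random graph and the disjoint unions of
  finite cliques, and by Proposition~\ref{prop:multipartite} for the
  remaining graphs.
\end{proof}

\begin{remark}\label{rem:baire}
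  By~\cite{PS}, the pointwise topology on $\End(\Q,\leq)$ is unique
  even among the second countable metrisable Baire semigroup
  topologies. The corresponding statement fails in
  Proposition~\ref{prop:multipartite} for $m=\omega$. Let $\MM_0$
  consist of the endomorphisms which map each part into a part and
  thereby permute the set of parts. Then $hk\in\MM_0$ if and only if
  $h,k\in\MM_0$. Declaring $\MM_0$ clopen therefore gives a second
  countable metrisable semigroup topology. The set $\MM_0$ is
  $G_\delta$ for $\Tpw$, and its complement contains the dense open
  set of maps which send two non-adjacent vertices to an edge. So the
  new topology is Baire and differs from $\Tpw$. It is thus essential
  that our proof applies Baire's theorem to a closed subspace.
\end{remark}

\begin{thebibliography}{EJM+23b}

\bibitem[BE26]{BE}
S.~Bardyla and L.~Elliott.
\newblock Polish topologies on endomorphism monoids of linear orders.
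\newblock Preprint arXiv:2605.26906, 2026.

\bibitem[Bod07]{Cores}
M.~Bodirsky.
\newblock Cores of countably categorical structures.
\newblock {\em Logical Methods in Computer Science}, 3(1), 2007.

\bibitem[Bod15]{RamseySurvey}
M.~Bodirsky.
\newblock Ramsey classes: examples and constructions.
\newblock In {\em Surveys in Combinatorics 2015}. Cambridge University
Press, 2015.

\bibitem[BP21]{BP}
M.~Bodirsky and M.~Pinsker.
\newblock Canonical functions: a proof via topological dynamics.
\newblock {\em Contributions to Discrete Mathematics}, 16(2), 2021.

\bibitem[BPT13]{BPT}
M.~Bodirsky, M.~Pinsker, and T.~Tsankov.
\newblock Decidability of definability.
\newblock {\em Journal of Symbolic Logic}, 78(4):1036--1054, 2013.

\bibitem[CK90]{CK}
C.~C. Chang and H.~J. Keisler.
\newblock {\em Model Theory}.
\newblock North-Holland, third edition, 1990.

\bibitem[EJM+23a]{EJMMMP}
L.~Elliott, J.~Jonu\v{s}as, Z.~Mesyan, J.~D. Mitchell, M.~Morayne, and
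Y.~P\'eresse.
\newblock Automatic continuity, unique Polish topologies, and Zariski
topologies on monoids and clones.
\newblock {\em Transactions of the American Mathematical Society},
376, 2023.

\bibitem[EJM+23b]{EJMPP}
L.~Elliott, J.~Jonu\v{s}as, J.~D. Mitchell, Y.~P\'eresse, and
M.~Pinsker.
\newblock Polish topologies on endomorphism monoids of relational
structures.
\newblock {\em Advances in Mathematics}, 431:109214, 2023.

\bibitem[Hen72]{Henson}
C.~W. Henson.
\newblock Countable homogeneous relational structures and
$\aleph_0$-categorical theories.
\newblock {\em Journal of Symbolic Logic}, 37:494--500, 1972.

\bibitem[Hod93]{Hodges}
W.~Hodges.
\newblock {\em Model Theory}.
\newblock Cambridge University Press, 1993.

\bibitem[Jec03]{Jech}
T.~Jech.
\newblock {\em Set Theory}.
\newblock Springer, third edition, 2003.

\bibitem[Kec95]{Kechris}
A.~S. Kechris.
\newblock {\em Classical Descriptive Set Theory}.
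\newblock Springer, 1995.

\bibitem[KP26]{KP}
L.~Karl and M.~Pinsker.
\newblock Automatic continuity for projective clone homomorphisms.
\newblock Preprint arXiv:2611.14490, 2026.

\bibitem[KPT05]{KPT}
A.~S. Kechris, V.~G. Pestov, and S.~Todor\v{c}evi\'c.
\newblock Fra\"iss\'e limits, Ramsey theory, and topological dynamics
of automorphism groups.
\newblock {\em Geometric and Functional Analysis}, 15(1):106--189,
2005.

\bibitem[Kue77]{Kueker}
D.~W. Kueker.
\newblock Countable approximations and L\"owenheim--Skolem theorems.
\newblock {\em Annals of Mathematical Logic}, 11:57--103, 1977.

\bibitem[LW80]{LW}
A.~H. Lachlan and R.~E. Woodrow.
\newblock Countable ultrahomogeneous undirected graphs.
\newblock {\em Transactions of the American Mathematical Society},
262(1):51--94, 1980.

\bibitem[Mon36]{Montgomery}
D.~Montgomery.
\newblock Continuity in topological groups.
\newblock {\em Bulletin of the American Mathematical Society},
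42:879--882, 1936.

\bibitem[MP25]{MP}
P.~Marimon and M.~Pinsker.
\newblock A guide to topological reconstruction on endomorphism
monoids and polymorphism clones.
\newblock Preprint arXiv:2512.01086, 2025.

\bibitem[PS23a]{PS}
M.~Pinsker and C.~Schindler.
\newblock The semigroup of increasing functions on the rational
numbers has a unique Polish topology.
\newblock arXiv:2305.04921, 2023.

\bibitem[PS23b]{PSZariski}
M.~Pinsker and C.~Schindler.
\newblock On the Zariski topology on endomorphism monoids of
omega-categorical structures.
\newblock arXiv:2308.09466, 2023.

\bibitem[TZ12]{TZ}
K.~Tent and M.~Ziegler.
\newblock {\em A Course in Model Theory}.
\newblock Cambridge University Press, 2012.

\end{thebibliography}
\end{document}
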